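\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\newcommand{\IA}{\mathbb A}
\newcommand{\IC}{\mathbb C}
\newcommand{\IK}{\mathbb K}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\Th}{\Theta}
\newcommand{\ep}{\varepsilon}
\newcommand{\s}{\sigma}
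\newcommand{\tY}{{\widetilde Y}}

\begin{document}

\title[Semi-log canonical closures]
{Semi-log canonical closures and partial desingularization preserving the semi-log canonical locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every complex algebraic variety has a projective modification which has only semi-log canonical (slc) singularities and is an isomorphism over the slc locus. Consequently, every slc variety or pair is a dense open subset of a complete one (a projective one, in the quasi-projective case), with no boundary divisor added at infinity. The proof is in three steps: (1) extension of the gluing involution to a log canonical model of the normalization; (2) a weighted blowing-up which gives all divisors at infinity near the conductor the same multiplicity; (3) gluing. We deduce that a locally stable family over a curve can be compactified after finite base change. The earlier theorems of Hacon and Xu, Odaka and Xu, and Fujino and Hashizume assume either that the variety is normal, or that its log canonical divisor is $\IQ$-Cartier everywhere.
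\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Overview}\label{subsec:overview}
Semi-log canonical (slc) singularities are those which appear on the boundary of the moduli space of varieties of general type \cite{KSB}, \cite{Kfam}. They include normal crossings, pinch points and log canonical (lc) singularities. We answer both parts of the following question affirmatively, in every dimension, and also for pairs (Theorem \ref{thm:main} and Corollary \ref{cor:closure}).

\begin{question}\label{qu:main}
(a) Given a variety $X$, is there a proper birational morphism $X'\to X$, an isomorphism over the slc locus of $X$, such that $X'$ is slc?

(b) Is every slc variety a dense open subset of a complete slc variety?
\end{question}

The argument is divided as follows.

\smallskip\noindent
(1) We blow up so that the complement of the open set to be preserved supports a Cartier divisor $\Ga$, and construct a log canonical model of the normalization in which every divisor at infinity has coefficient $1$. The involution which records the gluing extends to this model (Theorem \ref{thm:model}).

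\smallskip\noindent
(2) We make a single weighted blowing-up, supported on the intersection of the conductor with $\Ga$. It is crepant and does not change the normalization of the conductor. Afterwards, all components of $\Ga$ near the conductor have the same multiplicity (Theorem \ref{thm:weighted}). This allows us to discard the boundary introduced in (1).

\smallskip\noindent
(3) We make a small modification away from the conductor, and apply Koll\'ar's gluing theorem.

\smallskip
Koll\'ar raised questions of this kind for normal crossings \cite{Klog}, and for rational singularities (see \cite{Ber2}). The analogue of (a) holds for simple normal crossings \cite{Sz}, \cite{BM}, and for double normal crossings together with pinch points \cite{Klog}. It fails for normal crossings, because of the pinch point. Models with orbifold normal crossings are constructed in \cite{BB}, \cite{Wlo}, \cite{AT}. Fujita \cite{Fuj} constructs semi-terminal modifications, which do not preserve general slc points.

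For normal varieties, Question \ref{qu:main} is answered by the work of Hacon and Xu on log canonical closures \cite{HX}; see also Birkar \cite{Bir}. The difficulty in the non-normal case is that models of the components of the normalization, chosen separately, need not fit together. Odaka and Xu \cite{OX}, and Fujino and Hashizume \cite{FH}, construct an slc modification of a demi-normal pair whose log canonical divisor is $\IQ$-Cartier. They add the exceptional divisor to the boundary, so that the outcome is an slc pair rather than an slc variety. An arbitrary compactification does not satisfy the $\IQ$-Cartier hypothesis, and an example of Koll\'ar shows that, without it, a modification in their sense need not exist \cite[\S3]{OX}. Berquist \cite{Ber1} obtains compactifications that are demi-normal. The non-normal minimal model theorems of Ambro and Koll\'ar \cite{AK} and Landi \cite{Lan} begin with a pair that is already slc. As far as we know, Question \ref{qu:main} was open for non-normal varieties of dimension at least three.

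Step (1) follows the pattern of \cite{OX} and \cite[\S4]{FH}, where the involution is extended using uniqueness of log canonical models. The observation here is that a Cartier divisor at infinity, on the non-normal variety itself, can replace their $\IQ$-Cartier hypothesis. Step (2) is the main new point. Weighted blowings-up supported on the intersection of a singular stratum with an exceptional divisor are used for normal crossings in \cite{BB}, where the weights are read from explicit normal forms. No normal forms are available for slc singularities, and the conductor need not be $\IQ$-Cartier; we reduce instead to a computation in codimension two.

We work over $\IC$. A \emph{variety} is a reduced, separated, pure-dimensional scheme of finite type, not necessarily connected. A morphism is \emph{projective} if it is proper and has a relatively ample line bundle. All divisors have rational coefficients. We use the terminology of \cite{KM} and \cite{Kbook}.

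\subsection{The log canonical model at infinity}\label{subsec:model}
A variety $U$ is \emph{demi-normal} if it satisfies Serre's condition $S_2$ and its points of codimension one are regular or nodes. Let $U^\nu$ be the normalization of $U$, let $D\subset U^\nu$ be the conductor divisor, and let $T$ be the normalization of $D$. Interchanging the two branches at a node defines an involution $\tau$ of $T$ over $U$, which is not the identity on any component. The triple $(U^\nu,D,\tau)$ determines $U$, and isomorphisms of such triples descend \cite[5.2, Prop.\,5.3]{Kbook}.

Let $\De$ be an effective divisor on $U$ with no component in the singular locus. We also write $\De$ for its transform on $U^\nu$. The pair $(U,\De)$ is \emph{slc} if $K_U+\De$ is $\IQ$-Cartier and $(U^\nu,D+\De)$ is lc. In this case, the different $\Diff_T(\De)$ is $\tau$-invariant \cite[\S5.2]{Kbook}. We say that $U$ is slc if $(U,0)$ is.

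In Theorems \ref{thm:model} and \ref{thm:weighted}, we fix the following data:
\begin{equation}\label{eq:setup}
\begin{gathered}
\text{a variety $X$, an effective Cartier divisor $\Ga$ on $X$,}\\
\text{and an slc pair $(U,\De)$, where $U = X\setminus\Supp\Ga$.}
\end{gathered}
\end{equation}
Nothing is assumed about the singularities of $X$ along $\Ga$.

\begin{definition}\label{def:ext}
An \emph{extension} is a normal variety $Y$, projective over $X$, in which the inverse image of $U$ is dense and is identified with $U^\nu$. We write:
\begin{itemize}
\item $D_Y$ and $\De_Y$ for the closures of $D$ and $\De$;
\item $T_Y$ for the normalization of $D_Y$;
\item $\Ga_Y$ and $\Ga_{T_Y}$ for the pull-backs of $\Ga$;
\item $B_Y$ for the reduced divisor $\Supp\Ga_Y = Y\setminus U^\nu$.
\end{itemize}
Set
\[
L_Y := K_Y+D_Y+\De_Y+B_Y .
\]
We call $Y$ an \emph{lc extension} if the pair $(Y,D_Y+\De_Y+B_Y)$ is lc.
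\end{definition}

\begin{theorem}\label{thm:model}
There is a unique lc extension $Y$ such that $L_Y$ is ample over $X$. The involution $\tau$ extends to an involution of $T_Y$ over $X$.
\end{theorem}

Theorem \ref{thm:model} would suffice to produce an slc pair, with the divisor at infinity included in its boundary. In general, this divisor cannot be removed.

\begin{example}\label{ex:two}
For $i=1,2$, let $V_i$ be the quotient of $\IA^2$, with coordinates $(x,y)$, by the scalar action of $\mu_{n_i}$. The function $t=y^{n_i}$ restricts to a coordinate on the image $D_i$ of $\{x=0\}$. Let $X$ be obtained by gluing $V_1$ to $V_2$ along $D_1\cong\Spec\IC[t]\cong D_2$, and let $\Ga=\{t=0\}$. Then $X$ is demi-normal and $U$ has normal crossings. The extension in Theorem \ref{thm:model} is $Y=V_1\sqcup V_2$.

The different of $B_Y$ has coefficient $1$ at the origin of each $D_i$. If $B_Y$ is omitted, this coefficient becomes $1-1/n_i$. Therefore, $K_X$ is not $\IQ$-Cartier when $n_1\neq n_2$.
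\end{example}

\subsection{Weighted blowing-up along the conductor}\label{subsec:weighted}
For surfaces, the defect in Example \ref{ex:two} can be repaired by resolving the singularities of $V_1$ and $V_2$. In higher dimension, singularities of $U$ which we are not allowed to modify may run off to infinity. Instead of making the orders $n_i$ equal to $1$, we make them large and equal to each other.

\begin{theorem}\label{thm:weighted}
Let $Y$ be an lc extension, and let $M$ be a sufficiently divisible positive integer. Let $h\colon Y'\to Y$ be the normalized blowing-up of the ideal
\begin{equation}\label{eq:ideal}
\cI := \cO_Y(-MD_Y)+\cO_Y(-\Ga_Y),
\end{equation}
and write $\cI\cdot\cO_{Y'}=\cO_{Y'}(-F)$. Then:
\begin{enumerate}
\item $Y'$ is an lc extension, and $L_{Y'}=h^*L_Y$;
\item $h$ induces an isomorphism $T_{Y'}\to T_Y$;
\item $F=\Ga_{Y'}=MB_{Y'}$ in an open neighbourhood of $D_{Y'}$.
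\end{enumerate}
\end{theorem}

Here $\cO_Y(-MD_Y)$ is the ideal of functions vanishing to order at least $M$ at every generic point of $D_Y$. By (3), the reduced divisor at infinity is, near the conductor, a rational multiple of a Cartier divisor pulled back from $X$. It is therefore compatible with the gluing.

\begin{example}\label{ex:twobis}
In Example \ref{ex:two}, take $M$ divisible by $n_1^2$ and $n_2^2$. Over $V_i$, the morphism $h$ is the blowing-up with weights $(1,M/n_i)$ on $(x,y)$. The strict transform of $D_i$ passes through a cyclic quotient singularity of order $M$. Thus the different has coefficient $1-1/M$ on both sides, with no boundary at infinity.
\end{example}

\subsection{Partial desingularization and closures}\label{subsec:main}
The following is our main result.

\begin{theorem}\label{thm:main}
Let $X$ be a variety, let $U\subset X$ be a dense open subset, and let $\De$ be a divisor on $U$ such that $(U,\De)$ is slc. Then there are a demi-normal variety $X'$ and a projective morphism $\s\colon X'\to X$ with the following properties, where $\De'$ denotes the closure of $\De$ in $X'$.
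\begin{enumerate}
\item $\s$ is an isomorphism over $U$, and $\s^{-1}(U)$ is dense.
\item $(X',\De')$ is slc.
\item $B':=X'\setminus\s^{-1}(U)$, with its reduced structure, is a $\IQ$-Cartier divisor with no component in the singular locus, and $(X',\De'+B')$ is slc.
\end{enumerate}
Moreover, every automorphism of $X$ preserving $U$ and $\De$ lifts uniquely to $X'$.
\end{theorem}

Question \ref{qu:main}(a) is the case that $\De=0$ and $U$ is the slc locus of $X$.

\begin{corollary}[Semi-log canonical closure]\label{cor:closure}
Let $(U,\De)$ be an slc pair, and let $U\to S$ be a morphism to a quasi-projective variety. Then $U$ is a dense open subset of a variety $X'$, proper over $S$, which satisfies (2) and (3) of Theorem \ref{thm:main} with $B'=X'\setminus U$. If $U$ is quasi-projective, we can take $X'$ projective over $S$.
\end{corollary}

Let $C$ be a smooth curve. A flat morphism $(U,\De)\to C$ is \emph{locally stable} if $(U,\De+U_c)$ is slc for every closed point $c\in C$, where $U_c$ is the fibre \cite{Kfam}.

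\begin{corollary}[Locally stable closure]\label{cor:family}
Let $(U,\De)\to C$ be locally stable. Then there are a finite surjective morphism of smooth curves $C'\to C$ and a proper locally stable morphism $(X',\De')\to C'$, such that $U\times_C C'$ is a dense open subset of $X'$ and $\De'$ is the closure of the pull-back of $\De$. If $U$ is quasi-projective, we can take $X'$ projective over $C'$.
\end{corollary}

For $U$ normal and affine over $C$, the existence of such a compactification was conjectured by Koll\'ar and Kov\'acs \cite[Conj.\,7.16]{KK} and proved in \cite[Cor.\,1.4]{HX}.

\begin{remarks}\label{rem:main}
(1) By Theorem \ref{thm:main}(3), every divisor over $X'$ with centre in $B'$ has positive log discrepancy for $(X',\De')$. Thus no lc centres are created at infinity. In particular, if the normalization of $(U,\De)$ is dlt or plt, then so is that of $(X',\De')$.

\smallskip\noindent
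(2) We do not assert that a log canonical divisor of $X'$ is ample over $X$, and $\s$ may contract divisors of the conductor. There is therefore no conflict with Koll\'ar's example cited above. Nor do we obtain a bound on the Cartier index of $K_{X'}+\De'$.
\end{remarks}

\section{The log canonical model at infinity}\label{sec:model}

We keep the data \eqref{eq:setup} throughout this section and the next.

\subsection{Results from the minimal model program}\label{subsec:mmp}
We need the following three statements, only for birational morphisms.

\begin{theorem}\label{thm:mmp}
Let $g\colon W\to V$ be a projective birational morphism of normal quasi-projective varieties, and let $(W,\Th)$ be a $\IQ$-factorial dlt pair. Then $(W,\Th)$ has a good minimal model over $V$, under any one of the following hypotheses.
\begin{enumerate}
\item $K_W+\Th$ is $\IQ$-linearly equivalent over $V$ to an effective $g$-exceptional divisor \cite[Thm.\,3.4]{Bir}.
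\item There is an open subset $V^0\subset V$ over which $(W,\Th)$ has a good minimal model, and every stratum of $\lfloor\Th\rfloor$ meets $g^{-1}(V^0)$ \cite[Thm.\,1.1]{HX}.
\item There is an effective divisor $A$ such that $(W,\Th+A)$ is lc and $K_W+\Th+A\sim_{\IQ,V}0$ \cite[Thm.\,1.6]{HX}, \cite[Thm.\,1.1]{Bir}.
\end{enumerate}
\end{theorem}

Since $g$ is birational, a good minimal model gives a \emph{log canonical model} over $V$. This is a birational contraction $\phi\colon W\dashrightarrow Y$ to a normal variety projective over $V$, such that $K_Y+\phi_*\Th$ is ample over $V$ and
\begin{equation}\label{eq:lcmodel}
p_1^*(K_W+\Th)\ \geq\ p_2^*(K_Y+\phi_*\Th)
\end{equation}
on a common resolution, with projections $p_1,p_2$. The log canonical model is unique \cite[Thm.\,3.52]{KM}, and $(Y,\phi_*\Th)$ is lc, by \eqref{eq:lcmodel}.

We also use adjunction \cite[\S4.1]{Kbook}. If $Y$ is an extension and $(Y,D_Y+\Th)$ is lc, then $(T_Y,\Diff_{T_Y}(\Th))$ is lc, and its log canonical divisor is $\IQ$-linearly equivalent to the pull-back of $K_Y+D_Y+\Th$. If $A$ is $\IQ$-Cartier and has no component in common with $D_Y$, then
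\begin{equation}\label{eq:difflinear}
\Diff_{T_Y}(\Th+A)=\Diff_{T_Y}(\Th)+A|_{T_Y}.
\end{equation}

\subsection{Points of codimension two}\label{subsec:codim2}
Let $Y$ be an lc extension, and let $Z\subset D_Y\cap B_Y$ be an irreducible subvariety of codimension $2$ in $Y$. Localizing at the generic point of $Z$, we get a two-dimensional lc pair with at least two boundary curves of coefficient $1$. Such pairs are classified; see \cite[Thm.\,4.15]{KM} and \cite[\S3.3]{Kbook}. We have $Z\not\subset\Supp\De_Y$, and the completion of the strict henselization of $\cO_{Y,Z}$ has the form
\begin{equation}\label{eq:toric}
\IK[[x,y]]^{\mu_n},\qquad \zeta\cdot(x,y)=(\zeta^r x,\zeta y),\qquad \gcd(r,n)=1,
\end{equation}
where $\IK$ is algebraically closed, $D_Y$ is the image of $\{x=0\}$, and $B_Y$ is the image of $\{y=0\}$. The passage from $\cO_{Y,Z}$ to \eqref{eq:toric} is a regular base change. It commutes with normalized blowing-up, and preserves multiplicities, discrepancies and differents.

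The following lemma is a form of \cite[Lemma 4.1]{FH}.

\begin{lemma}\label{lem:diff}
If $Y$ is an lc extension, then $\Diff_{T_Y}(\De_Y+B_Y)$ is the sum of the closure of $\Diff_T(\De)$ and the reduced divisor $\Supp\Ga_{T_Y}=T_Y\setminus T$.
\end{lemma}

\begin{proof}
We have only to compute the coefficient of a component $P$ of $\Ga_{T_Y}$. The image of $P$ in $Y$ has codimension $2$ and lies in $D_Y\cap B_Y$. In the coordinates \eqref{eq:toric}, the invariant form $dx\wedge dy/xy$ generates the log canonical sheaf. Its residue along $\{x=0\}$ is $dy/y=\frac1n\, d(y^n)/y^n$, which has a simple pole. The coefficient is therefore $1$.
\end{proof}

\subsection{Uniqueness}\label{subsec:unique}
The next lemma will be applied both to extensions and to their conductors.

\begin{lemma}\label{lem:unique}
For $i=1,2$, let $(V_i,\Th_i)$ be an lc pair, projective over $X$, such that:
\begin{enumerate}
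\item $K_{V_i}+\Th_i$ is ample over $X$;
\item the inverse image $V_i^0$ of $U$ is dense in $V_i$;
\item every prime divisor of $V_i$ disjoint from $V_i^0$ has coefficient $1$ in $\Th_i$.
\end{enumerate}
Then every isomorphism of pairs $(V_1^0,\Th_1|_{V_1^0})\to(V_2^0,\Th_2|_{V_2^0})$ over $U$ extends uniquely to an isomorphism $(V_1,\Th_1)\to(V_2,\Th_2)$ over $X$.
\end{lemma}

\begin{proof}
Let $W$ be a resolution of the closure of the graph in $V_1\times_X V_2$, with projections $p_i\colon W\to V_i$. Choose $K_{V_i}=p_{i*}K_W$, and let $a_i(E)\geq0$ be the log discrepancy of a prime divisor $E\subset W$ with respect to $(V_i,\Th_i)$. Then
\[
G:=p_1^*(K_{V_1}+\Th_1)-p_2^*(K_{V_2}+\Th_2)=\sum_E\bigl(a_2(E)-a_1(E)\bigr)E .
\]
Suppose that $E$ is not $p_1$-exceptional. If $p_1(E)$ meets $V_1^0$, then $a_1(E)=a_2(E)$. Otherwise, $a_1(E)=0\leq a_2(E)$, by (3). Thus $p_{1*}G\geq0$. Since $-G$ is $p_1$-nef, the negativity lemma \cite[Lemma 3.39]{KM} gives $G\geq0$. By symmetry, $G=0$.

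By (1), both $V_1$ and $V_2$ are therefore the relative $\Proj$ over $X$ of the algebra of sections of one and the same divisor on $W$. This gives the extension. It is unique by (2), and takes $\Th_1$ to $\Th_2$ by (3).
\end{proof}

\subsection{Extension of the involution}\label{subsec:involution}

\begin{proof}[Proof of Theorem \ref{thm:model}]
Let $V$ be the normalization of $X$; it is an extension. Choose a projective resolution $g\colon W\to V$ such that the exceptional locus is a divisor, and its union with the inverse image of $\Supp(D_V+\De_V+B_V)$ has simple normal crossings. Let $\Th$ be the sum of the strict transform of $D_V+\De_V+B_V$ and the reduced exceptional divisor. Every component of $g^*\Ga_V$ has coefficient $1$ in $\Th$. For small rational $\ep>0$, the divisor
\[
\Th_\ep:=\Th-\ep\, g^*\Ga_V
\]
is therefore effective, and $(W,\Th_\ep)$ is dlt.

We verify hypothesis (2) of Theorem \ref{thm:mmp} over each affine open subset of $V$, taking for $V^0$ its intersection with $U^\nu$. No component of $\lfloor\Th_\ep\rfloor$ is a component of $g^*\Ga_V$. By the normal crossings condition, no stratum of $\lfloor\Th_\ep\rfloor$ is contained in $\Supp g^*\Ga_V$; that is, the generic point of every stratum lies over $U^\nu$. Over $U^\nu$, we have
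\begin{equation}\label{eq:overU}
K_W+\Th_\ep=g^*(K_{U^\nu}+D+\De)+E,
\end{equation}
where $E$ is exceptional, and is effective because $(U^\nu,D+\De)$ is lc. So there is a good minimal model over $V^0$, by Theorem \ref{thm:mmp}(1).

It follows that $(W,\Th_\ep)$ has a log canonical model over each affine open subset of $V$. By uniqueness, these patch to a log canonical model $\phi\colon W\dashrightarrow Y$ over $V$. The divisor $\Th-\Th_\ep$ is pulled back from $V$, so adding it affects neither relative ampleness nor the inequality \eqref{eq:lcmodel}. Hence $(Y,\phi_*\Th)$ is lc, and $K_Y+\phi_*\Th$ is ample over $V$, and so over $X$.

By \eqref{eq:overU}, $Y\to V$ is an isomorphism over $U^\nu$, so that $Y$ is an extension. Every component of $\Ga_Y$ is the transform of a component of $g^*\Ga_V$, because $\phi$ is a birational contraction. Therefore, $\phi_*\Th=D_Y+\De_Y+B_Y$. This proves existence, and uniqueness follows from Lemma \ref{lem:unique}.

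Finally, consider the pair $(T_Y,\Diff_{T_Y}(\De_Y+B_Y))$. By adjunction, it is lc and its log canonical divisor is ample over $X$. The inverse image of $U$ is the dense open subset $T$, and condition (3) of Lemma \ref{lem:unique} holds by Lemma \ref{lem:diff}. The automorphism $\tau$ of $(T,\Diff_T(\De))$ therefore extends to $T_Y$, over $X$. The extension is an involution since $T$ is dense.
\end{proof}

\section{Weighted blowing-up along the conductor}\label{sec:weighted}

To study the exceptional divisors of the blowing-up of \eqref{eq:ideal}, we pass to an auxiliary small modification on which the conductor is $\IQ$-Cartier. This modification may be nontrivial over $U^\nu$. It is used only for the computation, and does not become part of the morphism $\s$.

\subsection{Small modifications}\label{subsec:small}
The following is a known consequence of \cite{Bir} and \cite{HX}; we recall the proof.

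\begin{lemma}\label{lem:small}
Let $(Y,\Th)$ be an lc pair, and let $A\leq\Th$ be a reduced divisor. Then there is a unique small projective birational morphism $q\colon\tY\to Y$, with $\tY$ normal, such that the strict transform $\widetilde A$ of $A$ is $\IQ$-Cartier and $-\widetilde A$ is $q$-ample. It is an isomorphism over any open set on which $A$ is $\IQ$-Cartier. For sufficiently divisible $M$,
\begin{equation}\label{eq:generated}
\cO_Y(-MA)\cdot\cO_\tY=\cO_\tY(-M\widetilde A).
\end{equation}
\end{lemma}

\begin{proof}
By \cite[Lemma 6.2]{KM}, existence and uniqueness follow if $\bigoplus_{m\geq0}\cO_Y(-mkA)$ is finitely generated for some $k>0$; then $\tY$ is the $\Proj$ of this algebra. We can assume that $Y$ is affine. Let $g\colon(W,\Th_W)\to(Y,\Th)$ be a crepant $\IQ$-factorial dlt model \cite[Thm.\,3.1]{KK}, and let $A_W$ be the strict transform of $A$. By Theorem \ref{thm:mmp}(3), the dlt pair $(W,\Th_W-A_W)$ has a good minimal model over $Y$. Finite generation follows, since
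\[
K_W+\Th_W-A_W\sim_{\IQ,Y}-A_W
\quad\text{and}\quad
g_*\cO_W(-mA_W)=\cO_Y(-mA),\quad m\geq0 .
\]
The description as a $\Proj$ shows that $q$ is an isomorphism where $A$ is $\IQ$-Cartier. For sufficiently divisible $M$, the sheaf $\cO_\tY(-M\widetilde A)$ is invertible and $q$-generated, with direct image $\cO_Y(-MA)$. This gives \eqref{eq:generated}.
\end{proof}

\subsection{The local computation}\label{subsec:local}

\begin{lemma}\label{lem:toric}
Consider the ring \eqref{eq:toric}, with the boundary $\{xy=0\}$. Let $b$ and $M$ be positive integers such that $n\mid b$ and $b^2\mid M$. Then the normalized blowing-up of the ideal $(x^M,y^b)$ has exactly one exceptional divisor $E$. It has log discrepancy $0$, and $\ord_E(y^b)=M$.
\end{lemma}

\begin{proof}
The ring is the completed local ring of the toric surface defined by the positive quadrant and the lattice
\[
\Lambda=\IZ^2+\IZ\cdot\tfrac1n(r,1)
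=\bigl\{(\alpha,\beta)\in\tfrac1n\IZ^2:\ \alpha-r\beta\in\IZ\bigr\},
\]
where $\alpha$ and $\beta$ are the weights of $x$ and $y$. The normalized blowing-up is given by subdivision along the ray $M\alpha=b\beta$. There is thus one exceptional divisor $E$, and its log discrepancy is $0$ because it is toric.

The ray contains $v=(1,M/b)\in\Lambda$, and we claim that $v$ is primitive in $\Lambda$. Suppose that $v/k\in\Lambda$, where $k$ is a positive integer. From the first coordinate, $k\mid n$. Since $n\mid b$ and $b\mid M/b$, the second coordinate of $v/k$ is an integer. The condition $\alpha-r\beta\in\IZ$ then shows that $1/k\in\IZ$, so that $k=1$. Hence $\ord_E(y^b)=b\cdot M/b=M$.
\end{proof}

\subsection{Equal multiplicities at infinity}\label{subsec:equal}

\begin{proof}[Proof of Theorem \ref{thm:weighted}]
Let $q\colon\tY\to Y$ be given by Lemma \ref{lem:small} for $A=D_Y$. Denote strict transforms on $\tY$ by a tilde. Since $q$ is small, the pair $(\tY,\widetilde D+\widetilde\De+\widetilde B)$ is crepant to $(Y,D_Y+\De_Y+B_Y)$, and therefore lc. Moreover, $q^*\Ga_Y$ has support $\widetilde B$ and the same multiplicities as $\Ga_Y$. We take $M$ such that $M\widetilde D$ is Cartier, \eqref{eq:generated} holds, and $b^2\mid M$ for every multiplicity $b$ of $\Ga_Y$.

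We first show that every $h$-exceptional prime divisor $E$ satisfies
\begin{equation}\label{eq:claim}
a(E)=0 \quad\text{and}\quad \ord_E(\Ga_{Y'})=M,
\end{equation}
where $a(E)$ is the log discrepancy for $(Y,D_Y+\De_Y+B_Y)$.

Let $\tY'\to\tY$ be the normalized blowing-up of
\[
\cI\cdot\cO_\tY=\cO_\tY(-M\widetilde D)+\cO_\tY(-q^*\Ga_Y).
\]
This ideal is locally generated by two elements, so the fibres of $\tY'\to\tY$ have dimension at most $1$. By the universal property of blowing up, there is a proper birational morphism $\tY'\to Y'$. Let $Z$ be the image in $\tY$ of the strict transform of $E$ on $\tY'$. Then $Z$ is not a divisor, because $q$ is small and $E$ is exceptional over $Y$. By the bound on the fibres, $Z$ has codimension exactly $2$, and it lies in $\widetilde D\cap\widetilde B$.

The description \eqref{eq:toric} uses only that the pair is lc, so it applies to $\tY$ at the generic point of $Z$. The quotient map in \eqref{eq:toric} is \'etale in codimension one. A local equation of $q^*\Ga_Y$ is therefore $uy^b$, where $u$ is a unit of $\IK[[x,y]]$ and $b$ is one of the multiplicities of $\Ga_Y$. Since $uy^b$ is invariant, so is its initial term. Thus $n\mid b$ and $u$ is invariant. Likewise, a local equation of $M\widetilde D$ is an invariant unit times $x^M$. The ideal $\cI\cdot\cO_\tY$ therefore becomes $(x^M,y^b)$, and \eqref{eq:claim} follows from Lemma \ref{lem:toric}.

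\smallskip\noindent
(1) The morphism $h$ is an isomorphism outside $D_Y\cap B_Y$. Hence $Y'$ is an extension, and $B_{Y'}$ is the sum of the strict transform of $B_Y$ and all the exceptional prime divisors. By the first equality in \eqref{eq:claim}, $L_{Y'}=h^*L_Y$. In particular, $Y'$ is an lc extension.

\smallskip\noindent
(2) Since $\cO_Y(-\Ga_Y)\subset\cI$, the Cartier divisor $\Ga_{Y'}-F$ is effective. Set
\[
N:=Y'\setminus\Supp(\Ga_{Y'}-F).
\]
Consider an affine open subset $\Spec R$ of $Y$ on which $\Ga_Y$ has equation $t$, and let $f_1,\dots,f_s$ be generators of $\cO_Y(-MD_Y)$ there. Over this subset, $N$ is the normalization of the chart $\Spec R[f_1/t,\dots,f_s/t]$. The subscheme of the chart defined by $f_1/t=\dots=f_s/t=0$ contains $D$, and maps to $\Spec R$ by a closed immersion.

The closure of $D$ in $N$ is therefore finite over $Y$. Since $Y'$ is separated, this closure is closed in $Y'$, and so equals $D_{Y'}$. Thus $D_{Y'}\subset N$, and $D_{Y'}\to D_Y$ is finite and birational. It induces an isomorphism of the normalizations.

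\smallskip\noindent
(3) On $N$, we have $F=\Ga_{Y'}$ by definition. The ideal $\cI$ is trivial at every generic point of $B_Y$, so the strict transform of $B_Y$ lies in $\Supp(\Ga_{Y'}-F)$. Every component of $B_{Y'}$ which meets $N$ is therefore exceptional. By the second equality in \eqref{eq:claim}, $\Ga_{Y'}=MB_{Y'}$ on $N$.
\end{proof}

\section{Gluing, and partial desingularization}\label{sec:gluing}

We use Koll\'ar's gluing theorem in its relative form; see \cite[Thm.\,5.13]{Kbook} and \cite[\S5]{Ksrc}.

\begin{theorem}[Koll\'ar]\label{thm:glue}
Let $Y\to X$ be a projective morphism of varieties, with $Y$ normal. Let $(Y,D_Y+\Th)$ be an lc pair, with $D_Y$ reduced and $\Th$ effective, such that $K_Y+D_Y+\Th$ is ample over $X$. Let $\tau$ be an involution over $X$ of the normalization $T_Y$ of $D_Y$, which is not the identity on any component and preserves $\Diff_{T_Y}(\Th)$. Then $Y\to X$ factors as
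\[
Y\xrightarrow{\ \pi\ }X'\xrightarrow{\ \s\ }X,
\]
where $X'$ is demi-normal, $\pi$ is its normalization, with conductor $D_Y$ and involution $\tau$, the pair $(X',\pi_*\Th)$ is slc, and $K_{X'}+\pi_*\Th$ is ample for the proper morphism $\s$.
\end{theorem}

The blowing-up of Theorem \ref{thm:weighted} is crepant, so it destroys the ampleness required here. We restore it by lowering the coefficients at infinity slightly, in a way that is compatible with $\tau$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin by blowing up $X\setminus U$, with its reduced structure. We can therefore assume that we are in the situation \eqref{eq:setup}. We construct extensions
\[
Y_3\xrightarrow{\ q\ }Y_2\xrightarrow{\ h\ }Y_1\longrightarrow X,
\]
and write $D_i,\,B_i,\,L_i$, etc., for $D_{Y_i},\,B_{Y_i},\,L_{Y_i}$.

Let $Y_1$ be given by Theorem \ref{thm:model}. Let $h\colon Y_2\to Y_1$, $M$ and $F$ be given by Theorem \ref{thm:weighted}, and let $N$ be a neighbourhood of $D_2$ on which $F=\Ga_2=MB_2$. Let $q\colon Y_3\to Y_2$ be given by Lemma \ref{lem:small} for $A=B_2$.

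The divisor $B_2$ is $\IQ$-Cartier on $N\cup U^\nu$, so that $q$ is an isomorphism over this set. We regard $N$ as a neighbourhood of $D_3$ in $Y_3$. Since $q$ is small, $Y_3$ is an lc extension, $L_3=q^*h^*L_1$, and $B_3$ is the strict transform of $B_2$. In particular, $B_3$ is $\IQ$-Cartier. Moreover, $T_3\cong T_2\cong T_1$, so that $\tau$ extends to an involution of $T_3$ over $X$.

Now $L_1$ is ample over $X$, $-F$ is ample over $Y_1$, and $-B_3$ is ample over $Y_2$. Choose rational numbers $0<\delta\ll\ep\ll1$, and set
\[
\Xi:=B_3-\ep\,q^*F-\delta B_3 .
\]
Since $F$ is effective and supported in $B_2$, we have $0\leq\Xi\leq B_3$. The pair $(Y_3,D_3+\De_3+\Xi)$ is thus lc, and its log canonical divisor $L_3-\ep\,q^*F-\delta B_3$ is ample over $X$. On $N$,
\begin{equation}\label{eq:nearD}
B_3=\frac1M\,\Ga_3
\quad\text{and}\quad
\Xi=B_3-\Bigl(\ep+\frac{\delta}{M}\Bigr)\Ga_3 .
\end{equation}
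By \eqref{eq:difflinear} and Lemma \ref{lem:diff},
\[
\Diff_{T_3}(\De_3+\Xi)
=\overline{\Diff_T(\De)}+\Supp\Ga_{T_3}-\Bigl(\ep+\frac{\delta}{M}\Bigr)\Ga_{T_3}.
\]
The first term on the right is $\tau$-invariant because $(U,\De)$ is slc. The other two are $\tau$-invariant because $\Ga_{T_3}$ is pulled back from $X$ and $\tau$ is an automorphism over $X$.

We can therefore apply Theorem \ref{thm:glue} with $\Th=\De_3+\Xi$, to obtain $\pi\colon Y_3\to X'$ and a projective morphism $\s\colon X'\to X$. The demi-normal varieties $\s^{-1}(U)$ and $U$ correspond to the same triple $(U^\nu,D,\tau)$, and $\s$ is compatible with the normalization maps. Hence $\s$ is an isomorphism over $U$. This proves (1), since $U^\nu$ is dense in $Y_3$.

We have $\De'=\pi_*\De_3$ and $B'=\pi_*B_3$. The morphism $\pi$ is an isomorphism over $X'\setminus\pi(D_3)$, and $\pi^{-1}(\pi(D_3))=D_3$. In particular, $X'$ is regular at the generic points of $B'$. Set
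\[
N':=X'\setminus\pi(Y_3\setminus N).
\]
Then $N'$ is an open neighbourhood of $\pi(D_3)$. By \eqref{eq:nearD}, both $B'$ and $\pi_*\Xi$ are rational multiples of the Cartier divisor $\s^*\Ga$ on $N'$. They are also $\IQ$-Cartier on $X'\setminus\pi(D_3)$, because $B_3$ and $\Xi$ are. They are therefore $\IQ$-Cartier on $X'$.

By Theorem \ref{thm:glue}, $K_{X'}+\De'+\pi_*\Xi$ is $\IQ$-Cartier. It follows that $K_{X'}+\De'$ and $K_{X'}+\De'+B'$ are $\IQ$-Cartier. The normalized pairs $(Y_3,D_3+\De_3)$ and $(Y_3,D_3+\De_3+B_3)$ are lc. This proves (2) and (3).

Finally, an automorphism of $X$ preserving $U$ and $\De$ lifts to the initial blowing-up, where it preserves $\Ga$. It then lifts to $Y_1$ by the uniqueness in Theorem \ref{thm:model}, to $Y_2$ because it preserves the ideal \eqref{eq:ideal}, and to $Y_3$ by the uniqueness in Lemma \ref{lem:small}. The lifting preserves $D_3$ and commutes with $\tau$, since it does so over $U$. It therefore descends to $X'$. It is unique because $\s^{-1}(U)$ is dense.
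\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:closure}]
By Nagata's theorem \cite{Nag}, $U$ is a dense open subset of a variety $X$ which is proper over $S$. If $U$ is quasi-projective, we can take for $X$ the closure of $U$ in $\mathbb P^m\times S$, for some $m$. Now apply Theorem \ref{thm:main}.
\end{proof}

\section{Closure of a locally stable family}\label{sec:family}

We apply Theorem \ref{thm:main} twice: first to complete the general fibres without adding a boundary, and then to complete the remaining fibres.

\begin{proof}[Proof of Corollary \ref{cor:family}]
We can assume that $C$ is connected. By Corollary \ref{cor:closure}, there is an slc pair $(X,\De_X)$, with a proper morphism $f\colon X\to C$, such that $U$ is dense and open in $X$ and $\De_X$ is the closure of $\De$. Every component of $X$ dominates $C$, so that $f$ is flat. By generic smoothness, applied to the strata of a log resolution of the normalization, there is a nonempty finite set $\Sigma\subset C$ such that $(X,\De_X)$ is locally stable over $C\setminus\Sigma$.

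Set $U^+:=U\cup f^{-1}(C\setminus\Sigma)$. Then $(U^+,\De_X|_{U^+})\to C$ is locally stable, so that
\[
\Bigl(U^+,\ \De_X|_{U^+}+\sum_{c\in\Sigma}U_c\Bigr)
\]
is slc. Let $X_1\to X$ be given by Theorem \ref{thm:main} for this pair, and let $\De_1$ be the closure of $\De$ in $X_1$. The set $X_1\setminus U^+$ lies over $\Sigma$. By Theorem \ref{thm:main}(3) for $c\in\Sigma$, and by the choice of $\Sigma$ otherwise,
\begin{equation}\label{eq:red}
\bigl(X_1,\ \De_1+(X_{1,c})_{\mathrm{red}}\bigr)\ \text{ is slc, for every } c\in C .
\end{equation}

Let $e$ be a common multiple of the multiplicities of the fibres $X_{1,c}$, $c\in\Sigma$. Let $C'$ be the normalization of $C$ in the field obtained by adjoining an $e$th root of a rational function with a simple zero at each point of $\Sigma$. Set
\[
Z:=X_1\times_C C',\qquad U':=U^+\times_C C' .
\]
Then $Z$ is flat over $C'$ with reduced generic fibre. It is therefore reduced, and $U'$ is dense in $Z$.

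The variety $U'$ is demi-normal. Indeed, it is $S_2$ because it is finite and flat over $U^+$. It is \'etale over $U^+$ outside finitely many fibres, and it is regular at the generic points of every fibre because $U^+\to C$ is smooth at the corresponding points.

Let $\nu\colon Z^\nu\to Z$ be the normalization, let $j\colon U'\to Z$ be the inclusion, and define
\[
X':=\Spec_Z\bigl(\nu_*\cO_{Z^\nu}\cap j_*\cO_{U'}\bigr),
\]
where the intersection is taken in the sheaf of rational functions. Then $X'$ is finite over $Z$ and coincides with $Z$ over $U'$. It is normal at its points of codimension one outside $U'$. It is $S_2$, because sections of each of the two sheaves extend across closed subsets of codimension at least $2$. Thus $X'$ is demi-normal.

Let $\rho\colon X'\to X_1$ be the induced finite morphism, and let $\De'$ be the closure of the pull-back of $\De$. Fix $c'\in C'$, with image $c\in C$. In a neighbourhood of $X'_{c'}$, the morphism $\rho$ is \'etale outside $X'_{c'}$. At the generic points of $X'_{c'}$, it is a tamely ramified morphism of regular schemes. In this neighbourhood, therefore,
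\[
K_{X'}+\De'+(X'_{c'})_{\mathrm{red}}
=\rho^*\bigl(K_{X_1}+\De_1+(X_{1,c})_{\mathrm{red}}\bigr).
\]
In particular, the left-hand side is $\IQ$-Cartier. The same formula holds on the normalizations, with the conductors added. By \eqref{eq:red} and \cite[Prop.\,5.20]{KM}, the pair $(X',\De'+(X'_{c'})_{\mathrm{red}})$ is slc near $X'_{c'}$.

The multiplicities of $X_{1,c}$ all divide the ramification index of $C'\to C$ at $c'$. By Abhyankar's lemma, every component of $X'_{c'}$ has multiplicity $1$. Since $c'$ is arbitrary and every component of $X'$ dominates $C'$, the morphism $(X',\De')\to C'$ is locally stable. It is proper, and $U\times_C C'$ is dense and open in $X'$. If $U$ is quasi-projective, we can choose $X$ projective over $C$, and then $X'$ is projective over $C'$.
\end{proof}

\end{document}
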